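\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{Dom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\re}{Re}

\title[Factorization on toric noncommutative manifolds]{A short proof of the factorization of Dirac operators on toric noncommutative manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
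\subjclass[2020]{58B34; 19K35, 53C27}
\keywords{Toric noncommutative manifolds, Dirac operators, Kasparov product, half-closed chains}

\begin{document}

\begin{abstract}
Kaad and van Suijlekom showed that, over the principal stratum, the Dirac operator of a toric noncommutative manifold is a tensor sum of a vertical and a horizontal Dirac operator up to a curvature term, and that it represents their Kasparov product. We give a short direct proof. On each Fourier mode the bounded transform of the vertical operator is a bundle endomorphism, whose derivatives are locally bounded independently of the mode. One resolvent inequality then yields both conditions of Connes and Skandalis. No version of Kucerovsky's theorem and no localized representatives are needed.
\end{abstract}

\maketitle

\section{Introduction}

An isometric torus action on a compact spin$^c$ manifold $M$ allows one to deform the algebra of functions, in the manner of Rieffel \cite{Rie93}, while keeping the Dirac operator fixed. This observation of Connes and Landi \cite{CL01}, developed in \cite{CD02}, produces the toric noncommutative manifolds $M_\theta$, among them the sphere $\Sph^4_\theta$. Kaad and van Suijlekom \cite{KS18} decomposed the Dirac operator of $M_\theta$ over the principal stratum $M_0$ into a family $D_V$ of Dirac operators along the orbits and the Dirac operator $D_B$ of the orbit space $B$. They proved the identities
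\begin{align}
D_V\times_\nabla D_B&=\overline{\sD_{M_0}-\tfrac i8\,c(\Omega)},\label{eq:sum}\\
\iota^*[D_{M_\theta}]&=[(D_V)_\theta]\hot_{C_0(B)}[D_B],\label{eq:product}
\end{align}
where $\Omega$ is the curvature of $M_0\to B$ and $\iota:C_0((M_0)_\theta)\to C(M_\theta)$ is the inclusion. They also showed that the tensor sum in \eqref{eq:sum} represents the product in \eqref{eq:product}. Our purpose is to give a short proof of these results (Theorems \ref{thm:sum} and \ref{thm:product} below).

The first identity is a local computation. The second is harder, because $B$ is in general incomplete and the estimates degenerate at the singular orbits. The proof in \cite{KS18} rests on an extension of Kucerovsky's theorem \cite{Kuc97} to half-closed chains, obtained in \cite{KS17a} by means of modular cycles, and on the analysis of vertically elliptic operators in \cite{KS17b}. For undeformed submersions, van den Dungen \cite{vdD18} gave an independent proof, which checks the conditions of Connes and Skandalis \cite{CS84} on representatives patched together from rescaled local pieces. He treated noncommutative algebras in \cite{vdD20}. \'Ca\'ci\'c and Mesland \cite{CM19} factorized complete principal $G$-spectral triples and their $\theta$-deformations. These works cover fibrations and algebras that we do not consider.

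For a torus there is a shorter route. We replace $D_V$ by its bounded transform $F_V$ \emph{before} forming an anticommutator. On the $k$-th Fourier mode $F_V$ is an explicit matrix function, and homogeneity bounds its derivatives uniformly in $k$ (Proposition \ref{p:vertical}). The anticommutator of $D_M$ with $F_V$ is therefore positive up to a locally bounded term. Since only one unbounded operator is left, a single resolvent integral passes to the bounded transform (Lemma \ref{l:sign}). The same lemma gives the connection condition.

Several ingredients are borrowed. The resolvent integral is that of Baaj and Julg \cite{BJ83}. Using it to transfer positivity of an anticommutator is Kucerovsky's idea, and Lemma \ref{l:sign} is a variant of his argument in which one operator is bounded. Fourier modes were used for factorization by Forsyth and Rennie \cite{FR15}. The homogenization in Proposition \ref{p:vertical} is the usual device for symbols with a parameter. The computation behind \eqref{eq:sum} is Bismut's \cite{Bis86,BGV92}, in the form given in \cite{KS16}, and we include it for completeness.

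One point of wording should be noted. In \cite[Theorem 12]{KS18} the two sides of \eqref{eq:sum} are called selfadjoint, but the argument there identifies them only as closed symmetric operators, and they are subsequently treated as half-closed chains. We prove the identity in that sense. We obtain selfadjointness when $\Omega$ is bounded (Remark \ref{r:sphere}), and we do not decide it otherwise. It plays no role in \eqref{eq:product}.

\section{Dirac operators on toric noncommutative manifolds}

\subsection{The principal stratum}
Our Clifford conventions are $c(u)^*=c(u)$ and $c(u)^2=|u|^2$ for real tangent vectors. Dirac operators have the form $i\sum_p c(u_p)\nabla_{u_p}$ in an orthonormal frame $\{u_p\}$.

\begin{ass}\label{a:action}
$M$ is a closed connected Riemannian spin$^c$ manifold of even dimension, with graded spinor bundle $E_M$ and even hermitian Clifford connection $\nabla^{E_M}$. A torus $\T^n$ of even dimension acts effectively and isometrically on $M$. The action lifts to an even unitary action on $E_M$ that preserves Clifford multiplication and $\nabla^{E_M}$.
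\end{ass}

The principal stratum $M_0$ is the open set, of full measure, on which the action is free. The quotient map $q:M_0\to B=M_0/\T^n$ is a principal bundle and a Riemannian submersion. As in \cite{KS18}, we fix a graded spinor bundle $E_B$ on $B$ with an even hermitian Clifford connection $\nabla^{E_B}$ and Dirac operator $\sD_B$. We regard functions on $B$ as invariant functions on $M_0$.

Put $\cH=L^2(M,E_M)=L^2(M_0,E_M)$. We write $D_M$ for the selfadjoint Dirac operator of $M$, and $\sD_{M_0}$ for its restriction to $\Gamma_c^\infty(M_0,E_M)$. The torus action on sections of any equivariant bundle is denoted by $\ta$. A section or function $s$ has \emph{weight} $k\in\Z^n$ if $\ta_t s=t^ks$ for all $t\in\T^n$.

The model case is $\Sph^4=\{(a,b,x)\in\C^2\times\R : |a|^2+|b|^2+x^2=1\}$, with $\T^2$ rotating $a$ and $b$. Here $M_0=\{ab\neq0\}$ and $B$ is an open quadrant of $\Sph^2$.

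\subsection{The deformed algebras}\label{ss:deform}
Let $\theta$ be a real skew-symmetric $n\times n$ matrix. The noncommutative torus $C(\T^n_\theta)$ is generated by unitaries with $U_jU_l=e^{2\pi i\theta_{jl}}U_lU_j$. The monomials $U^k=U_1^{k_1}\cdots U_n^{k_n}$ form an orthonormal basis of $L^2(\T^n_\theta)$. Reordering factors shows that for each $k$ there is a point $t_k\in\T^n$ with $U^kU^l=(t_k)^l\,U^{k+l}$ for all $l\in\Z^n$.

The $C^*$-algebra $C(M_\theta)$ is the closed span in $C(M,C(\T^n_\theta))$ of the elements $f\otimes U^k$ with $f$ smooth of weight $k$. Let $\A_c$ be the algebraic span of those with $f\in C_c^\infty(M_0)$. Its norm closure is $A=C_0((M_0)_\theta)$, and its closure in the Fr\'echet algebra $C^\infty(M)\hot C^\infty(\T^n_\theta)$ is $\A=C_0^\infty((M_0)_\theta)$.

These algebras act on $\cH$ by $\pi(x)=V^*xV$, where $V$ is the isometry sending a section $s$ of weight $l$ to $s\otimes U^l\in\cH\hot L^2(\T^n_\theta)$. The same formula defines the action of $A$ on the Hilbert module $X$ below. Evaluating on sections of weight $l$ gives
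\begin{equation}\label{eq:pi}
\pi(f\otimes U^k)=f\,\ta_{t_k}.
\end{equation}
This is all we need to know about the deformation. It has two consequences.
\begin{itemize}
\item[(D1)] For each $x\in\A_c$ there is a real $g\in C_c^\infty(B)$ with $\pi(x)g=\pi(x)$.
\item[(D2)] Let $\sD$ be an invariant symmetric first order operator whose symbol is bounded, and let $x=\sum f_k\otimes U^k\in\A_c$. Then $[\sD,\pi(x)]=\sum[\sD,f_k]\ta_{t_k}$ has norm at most a constant times $\sum\|f_k\|_{C^1}$. This sum is a continuous seminorm for the Fr\'echet topology. Hence boundedness of the commutator, and the property of mapping $\dom\overline\sD$ or $\dom\sD^*$ into $\dom\overline\sD$, pass from $\A_c$ to $\A$.
\end{itemize}
The Connes--Landi class $[D_{M_\theta}]\in KK_0(C(M_\theta),\C)$ is given by $\cH$, $\pi$ and $D_M$. Its pullback $\iota^*[D_{M_\theta}]$ is obtained by restricting $\pi$ to $A$.

\subsection{Half-closed chains and the Kasparov product}\label{ss:facts}
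For a selfadjoint operator $D$ we put $F_D=D(1+D^2)^{-1/2}$. Let $\sD$ be a symmetric elliptic first order differential operator on the smooth compactly supported sections of a hermitian bundle over a Riemannian manifold $N$. We allow $N$ to be incomplete and to have components of different dimensions. The following facts are standard for $\phi\in C_c^\infty(N)$; see \cite{BDT89} and \cite[Chapter 10]{HR00}.
\begin{itemize}
\item[(E1)] Multiplication by $\phi$ maps $\dom\sD^*$ into $\dom\overline\sD$. It is compact from $\dom\sD^*$, with the graph norm, to $L^2$.
\item[(E2)] For every selfadjoint extension $D$ of $\sD$, the operators $\phi(1+D^2)^{-1/2}$ and $[F_D,\phi]$ are compact.
\end{itemize}

An odd closed symmetric operator $D$ on a graded Hilbert space is a \emph{half-closed chain} over an algebra if each element $x$ maps $\dom D^*$ into $\dom D$, has bounded commutator with $D$, and makes $x(1+D^*D)^{-1}$ compact. Its K-homology class can be computed from the bounded transform of any odd closed extension contained in $D^*$ \cite[Theorem 3.2]{Hil10}. We use the selfadjoint extension
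\[
\widehat D=\begin{pmatrix}0&(D^+)^*\\ D^+&0\end{pmatrix},
\]
where $D^+$ is the restriction of $D$ to even vectors. It is torus invariant if $D$ is. By (E1), the closure $D_B$ of $\sD_B$ is a half-closed chain over $C_c^\infty(B)$. Its class $[D_B]$ is thus represented by $F_B=F_{\widehat D_B}$.

Finally we recall the characterization of the product \cite[Theorem A.3]{CS84}, \cite[\S18.4]{Bla98}. Let $(X,F_V)$ be a Kasparov module from $A$ to $C_0(B)$. Let $(X\hot_{C_0(B)}L^2(B,E_B),F)$ be a Kasparov module from $A$ to $\C$ with $F=F^*$, and write $T_\xi r=\xi\otimes r$. The latter module represents $[X,F_V]\hot_{C_0(B)}[D_B]$ if the following hold.
\begin{itemize}
\item[(C)] $FT_\xi-(-1)^{\deg\xi}T_\xi F_B$ is compact for all homogeneous $\xi\in X$.
\item[(P)] $\pi(x)\big(F(F_V\otimes1)+(F_V\otimes1)F\big)\pi(x)^*$ is positive modulo compact operators for all $x\in A$.
\end{itemize}

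\section{Factorization of the spectral triple on $M_\theta$}

\subsection{The vertical Dirac operator}
We first recall the vertical data of \cite{KS16,KS18}. Let $\{e_j\}$ be a local orthonormal frame of vertical vector fields. Let $\{h_a\}$ be the horizontal lift of a local orthonormal frame of $B$, which we denote by the same letters. Together they form a frame $\{u_p\}$ of $M_0$.

The bundle of vertical spinors is $E_V=\Hom_{\Cl(T_HM_0)}(q^*E_B,E_M)$, where $T_HM_0$ is the horizontal bundle. It is graded by $\gamma_V$, and it is equivariant because horizontal lifts are invariant. Its metric is normalized so that evaluation $E_V\otimes q^*E_B\to E_M$ is unitary. We compose evaluation with the sign that is $-1$ on odd\,$\otimes$\,odd vectors and $+1$ on the other homogeneous parts. This gives the equivariant unitary called $W\Gamma$ in \cite{KS18}, which we treat as an identification. Then
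\begin{equation}\label{eq:cliff}
c(e_j)=c_V(e_j)\otimes1,\qquad c(h_a)=\gamma_V\otimes c_B(h_a),
\end{equation}
where $c_V$ and $c_B$ are the Clifford actions on $E_V$ and $E_B$.

Let $\nabla^M$ and $\nabla^B$ be the Levi-Civita connections. Let $\nabla^\oplus$ be the direct sum of $q^*\nabla^B$ and the vertical projection of $\nabla^M$, and put $\omega(u)(v,w)=\inn{\nabla^M_uv-\nabla^\oplus_uv,w}$. On spinors,
\begin{equation}\label{eq:conn}
\nabla^\oplus_u=\nabla^{E_M}_u+\tfrac14\sum_{p,r}\omega(u)(u_p,u_r)\,c(u_p)c(u_r)
\end{equation}
is an invariant even hermitian connection satisfying $[\nabla^\oplus_u,c(v)]=c(\nabla^\oplus_uv)$. Together with $q^*\nabla^{E_B}$ it therefore induces a Clifford connection $\nabla^{E_V}$ on $E_V$, and $\nabla^\oplus=\nabla^{E_V}\otimes1+1\otimes q^*\nabla^{E_B}$.

Integration along the orbits gives $\Gamma_c^\infty(M_0,E_V)$ an inner product with values in $C_0(B)$. The completion is the Hilbert module $X$. By Fubini's theorem,
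\[
X\hot_{C_0(B)}L^2(B,E_B)=\cH,
\]
and by \eqref{eq:pi} the two actions of $A$ agree. The algebraic tensor product of the smooth compactly supported sections corresponds to $\Gamma_c^\infty(M_0,E_M)$.

The operator $\sD_V=i\sum_jc_V(e_j)\nabla^{E_V}_{e_j}$ is odd and invariant. It restricts to a Dirac operator on each orbit, so it is symmetric on $X$. Its closure is $D_V$.

\begin{prop}\label{p:vertical}
The triple $(\A,X,D_V)$ is an even unbounded Kasparov module from $A$ to $C_0(B)$. On sections of weight $k$, the operators $D_V$ and $F_V=F_{D_V}$ act as smooth invariant odd selfadjoint endomorphisms $D_k$ and $\Phi_k=D_k(1+D_k^2)^{-1/2}$ of $E_V$. On each compact subset of $M_0$, the covariant derivative of $\Phi_k$ is bounded independently of $k$.
\end{prop}

\begin{proof}
A section of weight $k$ over an orbit is determined by its value at one point. Hence $X=\bigoplus_kX_k$, where the weight space $X_k$ consists of the $C_0$-sections of a finite rank bundle over $B$.

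Let $K_1,\dots,K_n$ be the vector fields generating the action, and let $K^1,\dots,K^n$ be the vertical frame dual to them under the metric. Then $\sD_V=i\sum_jc_V(K^j)\nabla^{E_V}_{K_j}$. Up to an invariant bundle endomorphism, $-\nabla^{E_V}_{K_j}$ is the $j$-th generator of $\ta$, which acts in weight $k$ as $ik_j$. So in weight $k$ the operator $\sD_V$ acts as
\[
D_k=\sigma(k)+Z,\qquad \sigma(\nu)=c_V\Big(\sum_j\nu_jK^j\Big).
\]
Here $Z$ is an invariant odd endomorphism independent of $k$, and it is selfadjoint because $\sD_V$ is symmetric. The endomorphisms $D_k\pm i$ have smooth inverses, so $\sD_V\pm i$ have dense range. Thus $D_V$ is selfadjoint and regular \cite[Chapter 9]{Lan95}, and its functional calculus on $X_k$ is the pointwise one.

Note that $\sigma(\nu)^2=|\sum\nu_jK^j|^2>0$ for $\nu\in\R^n\setminus\{0\}$. Consequently
\[
R(\nu,\tau)=\big(\tau^2+(\sigma(\nu)+\tau Z)^2\big)^{-1/2},\qquad
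\Phi(\nu,\tau)=(\sigma(\nu)+\tau Z)\,R(\nu,\tau)
\]
are defined and smooth on $M_0\times(\R^{n+1}\setminus\{0\})$. They are positively homogeneous in $(\nu,\tau)$, of degrees $-1$ and $0$. Since the unit sphere of $\R^{n+1}$ is compact, the covariant derivative of $\Phi_k=\Phi(k,1)$ is locally bounded uniformly in $k$. For the same reason $(1+D_k^2)^{-1/2}=R(k,1)$ tends to zero locally uniformly as $k\to\infty$.

For $g\in C_c^\infty(B)$, the operator $g(1+D_V^2)^{-1/2}$ is therefore a direct sum of compact operators on the $X_k$ with norms tending to zero, and so it is compact. By (D1) and density, $\pi(x)(1+D_V^2)^{-1/2}$ is compact for all $x\in A$. The commutator condition is (D2).
\end{proof}

We denote the class of this module by $[(D_V)_\theta]$.

\subsection{The tensor sum}
The mean curvature and the curvature of $q$ have the components
\[
\kappa_a=\sum_j\inn{\nabla^M_{e_j}h_a,e_j},\qquad \Omega_{abj}=-\inn{[h_a,h_b],e_j}.
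\]
We set
\[
c(\Omega)=\sum_{a,b,j}\Omega_{abj}\,c(h_a)c(h_b)c(e_j).
\]
This is the sign convention of \cite{KS16}, where the coefficient $-\frac i8$ is computed; in \cite{KS18} the form $\Omega$ is written with the opposite sign.

The connection on $X$ is $\nabla^X_{h_a}=\nabla^{E_V}_{h_a}+\frac12\kappa_a$. The tensor sum $\sD_V\times_\nabla\sD_B$ sends $\xi\otimes r$ to
\[
\sD_V\xi\otimes r+\gamma_V\xi\otimes\sD_Br+i\sum_a\gamma_V\nabla^X_{h_a}\xi\otimes c_B(h_a)r .
\]
By \eqref{eq:cliff}, on $\Gamma_c^\infty(M_0,E_M)$ we have $\sD_V\otimes1=i\sum_jc(e_j)\nabla^\oplus_{e_j}$ and
\begin{equation}\label{eq:local}
\sD_V\times_\nabla\sD_B=\sD_V\otimes1+i\sum_ac(h_a)\big(\nabla^\oplus_{h_a}+\tfrac12\kappa_a\big).
\end{equation}

\begin{thm}\label{thm:sum}
On $\Gamma_c^\infty(M_0,E_M)$ we have
\[
\sD_V\times_\nabla\sD_B=\sD_{M_0}-\tfrac i8\,c(\Omega).
\]
This operator is symmetric, and its closure $D_V\times_\nabla D_B$ is an even half-closed chain over $\A$.
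\end{thm}

\begin{proof}
By \eqref{eq:conn} and \eqref{eq:local},
\[
\sD_V\times_\nabla\sD_B-\sD_{M_0}=\tfrac i4\sum_{o,p,r}\omega(u_o)(u_p,u_r)\,c(u_o)c(u_p)c(u_r)+\tfrac i2\sum_a\kappa_ac(h_a).
\]
The tensor $\omega$ is skew in its last two arguments, and it vanishes when both are vertical. By Koszul's formula it also vanishes when all three arguments are horizontal, and
\[
\omega(h_a)(h_b,e_j)=-\tfrac12\Omega_{abj},\qquad \omega(e_j)(h_a,h_b)=\tfrac12\Omega_{abj}.
\]
These two types of components contribute $-c(\Omega)$ and $\frac12c(\Omega)$ to the triple sum. The remaining components $\omega(e_j)(h_a,e_l)=\inn{\nabla^M_{e_j}h_a,e_l}$ are symmetric in $j,l$ and have trace $\kappa_a$. They contribute $-2\sum_a\kappa_ac(h_a)$. The mean curvature cancels, and $-\frac i8c(\Omega)$ remains.

Since $ic(\Omega)$ is selfadjoint, the tensor sum is symmetric. It is also odd, invariant and elliptic, with the symbol of $\sD_{M_0}$. It defines a half-closed chain by (E1), \eqref{eq:pi} and (D2).
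\end{proof}

\subsection{The Kasparov product}
Both (C) and (P) will follow from one lemma.

\begin{lma}\label{l:sign}
Let $\sD$ be an elliptic operator on $N$ as in Subsection \ref{ss:facts}, let $D$ be a selfadjoint extension, and put $F=F_D$. Let $Y$ be a bounded selfadjoint operator with $Y=\phi Y$ for some real $\phi\in C_c^\infty(N)$. Suppose that, for some $C\geq0$,
\begin{equation}\label{eq:lower}
\re\inn{\sD s,Ys}\geq-C\|s\|^2
\end{equation}
for all smooth compactly supported $s$. Then $FY+YF$ is positive modulo compact operators.
\end{lma}

\begin{proof}
By continuity \eqref{eq:lower} holds on $\dom\overline\sD$. Choose $\chi\in C_c^\infty(N,[0,1])$ equal to $1$ near the support of $\phi$. For $s\in\dom D$ we have $\chi s\in\dom\overline\sD$ by (E1). Since $Y=\phi Y\phi$, replacing $s$ by $\chi s$ does not change $\inn{Ds,Ys}$. So \eqref{eq:lower} holds on $\dom D$.

Let $\eta$ be any vector, let $\mu\neq0$ be real, and put $s=(D+i\mu)^{-1}\eta$. As $\inn{s,Ys}$ is real,
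\[
\re\inn{\eta,Y(D+i\mu)^{-1}\eta}=\re\inn{Ds,Ys}\geq-C\inn{\eta,(D^2+\mu^2)^{-1}\eta}.
\]
Averaging over $\mu$ and $-\mu$ replaces $(D+i\mu)^{-1}$ by $D(D^2+\mu^2)^{-1}$. Now put $\mu^2=1+\lambda^2$ and integrate against $\frac2\pi\,d\lambda$ over $(0,\infty)$. By the spectral theorem, $D(D^2+\mu^2)^{-1}$ and $(D^2+\mu^2)^{-1}$ integrate strongly to $F$ and $(1+D^2)^{-1/2}$. Hence
\[
FY+YF\geq-2C(1+D^2)^{-1/2}.
\]
Multiply by $\phi$ on the left and on the right. By (E2) the right-hand side becomes compact, and the left-hand side changes by a compact operator.
\end{proof}

\begin{thm}\label{thm:product}
Under Assumption \ref{a:action}, and for every $\theta$,
\[
\iota^*[D_{M_\theta}]=[(D_V)_\theta]\hot_{C_0(B)}[D_B]=[D_V\times_\nabla D_B]
\]
in $KK_0(C_0((M_0)_\theta),\C)$.
\end{thm}

\begin{proof}
Let $D$ be either $D_M$ or the extension $(D_V\times_\nabla D_B)\widehat{\ }$ from Subsection \ref{ss:facts}, and put $F=F_D$. We show that $(\cH,F)$ represents the product. By \eqref{eq:conn} and \eqref{eq:local}, in both cases $D$ is an odd invariant selfadjoint extension of an elliptic operator
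\begin{equation}\label{eq:shape}
\sD=\sD_V\otimes1+i\sum_ac(h_a)\nabla^\oplus_{h_a}+Q
\end{equation}
on $\Gamma_c^\infty(M_0,E_M)$. Here $Q$ is a smooth invariant bundle endomorphism, possibly unbounded. Since $F$ commutes with $\ta$, it follows from (E2) and \eqref{eq:pi} that $(\cH,F)$ is a Kasparov module over $A$. Conditions (C) and (P) are closed under norm limits, so we may take $\xi\in\Gamma_c^\infty(M_0,E_V)$ and $x\in\A_c$.

\emph{The connection condition.} Put $\epsilon=(-1)^{\deg\xi}$ and $G=\sD T_\xi-\epsilon T_\xi\sD_B$. By \eqref{eq:cliff} and \eqref{eq:shape}, the derivatives of $r$ cancel in $Gr$. The remaining coefficients are smooth and compactly supported, so $G$ is bounded. On the disjoint union $N=M_0\sqcup B$ consider
\[
\sD'=\begin{pmatrix}\sD&0\\0&-\epsilon\sD_B\end{pmatrix},\qquad
Y=\begin{pmatrix}0&T_\xi\\T_\xi^*&0\end{pmatrix}.
\]
We have $Y=\phi Y$ for a suitable cutoff $\phi$, because $\xi$ has compact support. For smooth compactly supported $\zeta=(s,r)$,
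\[
\re\inn{\sD'\zeta,Y\zeta}=\re\inn{s,Gr}.
\]
So Lemma \ref{l:sign} applies to both $Y$ and $-Y$, with the extension $D\oplus(-\epsilon\widehat D_B)$. The anticommutator of $Y$ with $F\oplus(-\epsilon F_B)$ is therefore compact. Its upper right entry is $FT_\xi-\epsilon T_\xi F_B$, which proves (C).

\emph{The positivity condition.} Choose $g$ for $x$ as in (D1), and put $Y=g(F_V\otimes1)g$. Then $Y=\phi Y$ for a suitable cutoff $\phi$, because the orbits are compact. In weight $k$, the operator $Y$ acts as the compactly supported endomorphism $Y_k=g^2\Phi_k\otimes1$. As $\Phi_k$ is odd, $Y_k$ anticommutes with each $c(h_a)$ by \eqref{eq:cliff}. On sections of weight $k$ we thus have
\[
\sD Y_k+Y_k\sD=2g^2D_k\Phi_k\otimes1+i\sum_ac(h_a)[\nabla^\oplus_{h_a},Y_k]+QY_k+Y_kQ .
\]
The first term is positive, since $D_k\Phi_k=D_k^2(1+D_k^2)^{-1/2}$. The other terms are bounded independently of $k$, by Proposition \ref{p:vertical} and $\|\Phi_k\|\leq1$.

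The weight components of a smooth compactly supported section are again smooth and compactly supported, and $\sD$ and $Y$ commute with the projections onto them. Summing over $k$ therefore gives \eqref{eq:lower}. By Lemma \ref{l:sign}, $FY+YF$ is positive modulo compact operators. Since $[F,g]$ is compact, the same holds for
\[
g\big(F(F_V\otimes1)+(F_V\otimes1)F\big)g .
\]
Multiplying by $\pi(x)$ on the left and by $\pi(x)^*$ on the right gives (P).
\end{proof}

\begin{rem}\label{r:sphere}
\normalfont
In \cite{KS18} it is also assumed that $M\setminus M_0$ is a finite union of compact submanifolds of codimension at least two. We have not used this hypothesis. When it holds, logarithmic cutoffs in the distance to these submanifolds give $\chi_m\in C_c^\infty(M_0,[0,1])$ with $\chi_m\to1$ pointwise on $M_0$ and $\|d\chi_m\|_{L^2}\to0$. Then $\chi_ms\to s$ in the graph norm for every smooth spinor $s$ on $M$, so $\overline{\sD_{M_0}}=D_M$. If moreover $\Omega$ is bounded, Theorem \ref{thm:sum} shows that $D_V\times_\nabla D_B=D_M-\frac i8c(\Omega)$ is selfadjoint.

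For the round $\Sph^4$, the complement of $M_0$ consists of two $2$-spheres. The horizontal distribution is tangent to the surfaces on which $\arg a$ and $\arg b$ are constant, so $\Omega=0$. Hence $D_V\times_\nabla D_B=D_{\Sph^4}$ as selfadjoint operators. Together with Theorem \ref{thm:product}, this is the factorization of the Connes--Landi sphere.
\end{rem}

\end{document}
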